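\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\step}[1]{\medskip\noindent{\bf step #1}}

\begin{document}

\title[A short proof of the stability of type I blow up]{A short proof of the stability of type I blow up for the energy super critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
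Collot, Rapha\"el and Szeftel proved that the highly excited self similar solutions $\Phi_n$ of $\pa_tu=\Delta u+|u|^{p-1}u$, $x\in\R^3$, $p>5$, are the blow up profiles of a codimension $n$ Lipschitz manifold of non radial, finite energy data. We give a short and self contained proof of their theorem. The profiles come from one shooting argument in a phase plane. The spectral gap comes from a compactness argument and needs no numerical input. The manifold, the blow up time and the blow up point are the fixed point of one contraction, and the behaviour of the Sobolev norms is then read off from Duhamel's formula.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

Let $p>5$ and $f(u)=|u|^{p-1}u$. The subject of this paper is singularity formation for
\begin{equation}\label{heat}
\pa_tu=\Delta u+f(u),\qquad u_{|t=0}=u_0,\qquad x\in\R^3 .
\end{equation}
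Each bounded datum has a unique maximal mild solution which is bounded on compact time intervals. The energy is $\frac12\int|\nabla u|^2-\frac1{p+1}\int|u|^{p+1}$. Set
\[
\alpha=\frac2{p-1}\in\Big(0,\frac12\Big),\qquad s_c=\frac32-\alpha .
\]
The symmetry $u\mapsto\lambda^\alpha u(\lambda^2t,\lambda x)$ of \eqref{heat} preserves the $\dot H^{s_c}$ norm of the datum. Since $s_c>1$, the problem is energy super critical.

\subsection{Type I blow up}

A solution which blows up at time $T$ is of type I if $\|u(t)\|_{L^\infty}\lesssim(T-t)^{-\alpha/2}$. The model examples are $\lambda^{-\alpha}\Phi(x/\lambda)$ with $\lambda=\sqrt{2(T-t)}$, where $\Phi$ is a bounded solution of
\begin{equation}\label{profile}
\Delta\Phi-\Lambda\Phi+f(\Phi)=0,\qquad \Lambda=\alpha+y\cdot\nabla .
\end{equation}
The positive constant solution of \eqref{profile} governs the ODE blow up studied in \cite{GK,BK,MZ}. There is also the singular solution
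\[
\Phi_*=c\,r^{-\alpha},\qquad c^{p-1}=\alpha(1-\alpha),\qquad r=|y| .
\]
Infinitely many smooth decaying solutions were found by ODE methods in \cite{Troy,BQ,Lepin}; see \cite{PQ} for further results, and \cite{MM} for their role in radial blow up. These profiles have infinite energy. Collot, Rapha\"el and Szeftel \cite{CRS} showed that the highly excited ones nevertheless describe the blow up of a finite codimensional set of finite energy data, with no symmetry assumption. Their scheme has since been developed for the Keller--Segel system \cite{CZ,LSZ}. A parallel approach to self similar blow up, based on semigroups in Sobolev spaces, is found in \cite{Do,BDS,GKS}.

\subsection{Statement of the result}

We reprove the results of \cite{CRS} without using any statement from that paper. Let $Q$ be the radial solution of $\Delta Q+f(Q)=0$ with $Q(0)=1$, and let $Q_\mu=\mu^{-\alpha}Q(\cdot/\mu)$.

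\begin{proposition}[Excited self similar solutions]\label{prop:profiles}
For each large integer $n$, equation \eqref{profile} has a smooth radial solution $\Phi_n$ for which $\Lambda\Phi_n$ has exactly $n$ zeros in $(0,+\infty)$. There are scales $\mu_n\to0$ such that, for every $r_0>0$,
\begin{equation}\label{limits}
\sup_{r\ge r_0}(1+r^\alpha)|\Phi_n-\Phi_*|\to0,\qquad \sup_{r\le r_0}|\Phi_n-Q_{\mu_n}|\to0\qquad\text{as }n\to+\infty .
\end{equation}
\end{proposition}

We call a sequence $(\Phi_n)$ \emph{admissible} if it has these properties for at least one $r_0>0$. The stability theorem is proved for every admissible sequence, so it applies in particular to the profiles of \cite{CRS}. With the weighted spaces defined below, set
\[
\|\e\|_*=\|\e\|_{H^2_\rho}+\|\Delta\e\|_{L^2}+\|\e\|_{\dot H^{s_c}} .
\]

\begin{theorem}[Codimension $n$ stability of $\Phi_n$]\label{thm:main}
Let $(\Phi_n)$ be admissible and let $n$ be large. There are an $n$ dimensional space $E\subset H^2(\R^3)$ and constants $\eta,A_0,C>0$ with the following property. For every $A\ge A_0$ there is a map
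\[
\psi:\ \big\{\e\in\dot H^1\cap\dot H^2:\ \e\perp E\text{ in }L^2_\rho,\ \|\e\|_*<\eta\big\}\longrightarrow E
\]
with
\begin{equation}\label{lip}
\|\psi(\e_1)-\psi(\e_2)\|_{H^2}\le C\|\e_1-\e_2\|_{L^2_\rho},\qquad\|\psi(0)\|_{H^2}\le C/A,
\end{equation}
such that the solution of \eqref{heat} with the finite energy datum
\begin{equation}\label{data}
u_0=\chi_A\Phi_n+w_0,\qquad w_0=\e+\psi(\e),
\end{equation}
blows up at a finite time $T$ and takes the form
\[
u(t,x)=\frac1{\lambda(t)^\alpha}(\Phi_n+v)\Big(t,\frac{x-x_*}{\lambda(t)}\Big).
\]
\noindent\emph{1. Geometrical parameters:} $\lambda(t)=\sqrt{2(T-t)}$, and $x_*\in\R^3$ does not depend on $t$.

\noindent\emph{2. Sobolev norms:} for some constant $c_n>0$,
\begin{align}
&\lim_{t\to T}\|v(t)\|_{\dot H^\sigma}=0&&\text{for }s_c<\sigma\le2,\label{above}\\
&\sup_{0\le t<T}\|u(t)\|_{\dot H^\sigma}<+\infty&&\text{for }1\le\sigma<s_c,\label{below}\\
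&\|u(t)\|_{\dot H^{s_c}}=c_n\sqrt{|\log(T-t)|}+O(1)&&\text{as }t\to T.\label{critical}
\end{align}
\end{theorem}

The data \eqref{data} form a Lipschitz graph of codimension $n$, on which $\|w_0\|_*\lesssim\eta+1/A$. This is Theorem 1.2 of \cite{CRS}, including the Lipschitz dependence in $L^2_\rho$ established there, with slightly sharper forms of the scaling law and of \eqref{critical}.

\medskip
\noindent{\it Comments on the proof.}

\smallskip
\noindent{\it 1. The profiles.} In \cite{CRS}, inner and outer solutions are built by inverting two linear operators. They are then matched, and the zeros are counted afterwards. We return to shooting, in the tradition of \cite{JL,Troy,BQ,Lepin}, with the classical tools of Emden--Fowler variables, the Pr\"ufer angle and Wa\.zewski's principle. We shoot into a shrinking angular window. The choice of the window prescribes the number of zeros, and no outer solution has to be constructed.

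\smallskip
\noindent{\it 2. The spectral gap.} The proof in \cite{CRS} compares zeros of solutions, perturbs Dirichlet problems on exterior domains, and ends with a numerical evaluation of a phase of the Gamma function. We argue instead that an unwanted eigenfunction would be orthogonal to a symmetry mode, that this orthogonality survives as $n\to+\infty$, and that it is false for the limiting equation. The reduction of that equation to Kummer's equation, and the role of the Gamma function, are taken from \cite{BB,CRS}. The numerical step is replaced by the one line estimate \eqref{phase}. The use of $Q'$ for the higher spherical harmonics also comes from \cite{CRS}.

\smallskip
\noindent{\it 3. The flow.} We use the Lyapunov--Perron method and treat the blow up time as a parameter, as in \cite{Do,BDS,GKS}. Unweighted decay is deduced from weighted decay by splitting the potential, as in \cite{BDS}. We work in $L^\infty$, as do \cite{BK,MZ,CZ}, and the kernel bound \eqref{mehler} is a form of the Gaussian smoothing of \cite{Ne,HV}. The simplification comes from two further choices. First, we contract an $L^\infty$ ball for the weak metric of $L^{3/2}_\rho$, in which dilations and translations act in a Lipschitz way. All $n+4$ parameters are then found at once, together with \eqref{lip}. Second, no unweighted Sobolev norm enters the construction. Thus we need no modulation equations, bootstrap, Brouwer argument or fractional Leibniz rule. On the other hand, we rely on the positivity of the heat kernel, whereas the energy method of \cite{CRS} was designed to do without such tools.

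\subsection*{Notations}
Let $\rho=e^{-|y|^2/2}$ and $L^q_\rho=L^q(\rho\,dy)$, and let $(\cdot,\cdot)_\rho$ be the scalar product of $L^2_\rho$. The norm of $H^1_\rho$ is that of $(g,\nabla g)$ in $L^2_\rho$, and the norm of $H^2_\rho$ is that of $(g,\nabla g,\Delta g)$. The cut off $\chi$ is smooth and radial, equal to $1$ for $|y|\le\frac14$ and to $0$ for $|y|\ge\frac12$, and $\chi_A=\chi(\cdot/A)$. We write $\langle y\rangle=(1+|y|^2)^{1/2}$. For radial functions, a prime denotes $d/dr$ and a dot denotes $d/d\tau$, where $\tau=\log r$.

\subsection*{Organization of the paper}
Proposition \ref{prop:profiles} is proved in section \ref{sec:profiles}. The nonpositive spectrum of the linearized operator is determined in section \ref{sec:spectrum}. Theorem \ref{thm:main} is proved in section \ref{sec:flow}.

\section{Construction of self-similar profiles}\label{sec:profiles}

For $\mu>0$, let $U_\mu$ be the radial solution of \eqref{profile} with $U_\mu(0)=\mu^{-\alpha}$. The function $w=r^\alpha U_\mu$ satisfies $\dot w=r^\alpha\Lambda U_\mu$ and
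\begin{equation}\label{EF}
\ddot w+(\beta-r^2)\dot w+g(w)=0,\qquad\beta=1-2\alpha\in(0,1),\quad g(w)=f(w)-\alpha(1-\alpha)w .
\end{equation}
The primitive $G(w)=\int_c^wg$ is even and nonnegative. It vanishes only at $\pm c$ and tends to $+\infty$ at infinity. The energy $\cE=\frac12\dot w^2+G(w)$ satisfies
\begin{equation}\label{energy}
\dot\cE=(r^2-\beta)\dot w^2\le2r^2\cE,
\end{equation}
so $U_\mu$ is defined for all $r$. Since $g'(c)=2(1-\alpha)\in(1,2)$, we may fix $\eta_0\in(0,c)$ such that
\begin{equation}\label{gprime}
1\le g'\le2\quad\text{on }[c-\eta_0,c+\eta_0].
\end{equation}

\subsection{Interior behaviour}

The function $q=r^\alpha Q$ solves \eqref{EF} without the term $r^2\dot w$. Its energy is nonincreasing, and is less than its limit $G(0)$ at $\tau=-\infty$ because $\dot q>0$ near $-\infty$. Hence $q$ is bounded and never vanishes. LaSalle's principle and the identity $(r^2Q')'=-r^2Q^p$ give
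\begin{equation}\label{Q}
Q>0,\qquad Q'<0\ \text{ for }r>0,\qquad(q,\dot q)\to(c,0)\ \text{ as }r\to+\infty .
\end{equation}

\begin{lemma}[Interior solutions]\label{lem:inner}
Fix $R>0$.

\noindent 1. For each $\eta\in(0,\eta_0]$ there is $M$ such that, for all small $\mu$, we have $w>0$ on $0<r\le R$ and $|w-c|+|\dot w|\le\eta$ on $M\mu\le r\le R$.

\noindent 2. We have $\sup_{r\le R}|U_\mu-Q_\mu|\to0$ as $\mu\to0$.
\end{lemma}

\begin{proof}
The function $\tilde U=\mu^\alpha U_\mu(\mu\,\cdot)$ solves $\Delta\tilde U-\mu^2\Lambda\tilde U+f(\tilde U)=0$ with $\tilde U(0)=1$. By regular dependence on the parameter $\mu^2$,
\begin{equation}\label{core}
\tilde U=Q+O(\mu^2)\quad\text{in }C^1([0,M]),\text{ for each fixed }M .
\end{equation}
So $w>0$ for $r\le M\mu$. By \eqref{Q}, the point $(w,\dot w)$ at $r=M\mu$ is as close to $(c,0)$ as we wish if $M$ is large and then $\mu$ is small. By \eqref{energy}, $\cE$ grows at most by a factor $e^{R^2}$ between $r=M\mu$ and $r=R$. This proves the first claim.

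Now take $\eta=\eta_0$, and $M$ so large that also $|q-c|\le\eta_0$ for $r\ge M$. Let $d=r^\alpha(U_\mu-Q_\mu)$. On $M\mu\le r\le R$ we have $\ddot d+\beta\dot d+kd=r^2\dot w$, with a coefficient $k\in[1,2]$ by \eqref{gprime}. Therefore $D=(d^2+\dot d^2)^{1/2}$ satisfies $\dot D\le\frac12D+\eta_0r^2$. Since $D=O(\mu^2)$ at $r=M\mu$, we get $D\lesssim r^2$. Together with \eqref{core}, this gives
\[
|U_\mu-Q_\mu|\lesssim(\mu+r)^{2-\alpha}\quad\text{on }[0,R].
\]
On every interval $[r_1,R]$ with $r_1>0$, both $U_\mu$ and $Q_\mu$ tend uniformly to $\Phi_*$. The second claim follows.
\end{proof}

\subsection{The shooting}

\begin{proof}[Proof of Proposition \ref{prop:profiles}]
Let $z=w-c$. Then $\ddot z+(\beta-r^2)\dot z+kz=0$, where now $k=g(w)/(w-c)$. We have $k>0$ if $w>0$, and $1\le k\le2$ if $|z|\le\eta_0$. By Lemma \ref{lem:inner}, there is $\mu_0$ such that, for $\mu\le\mu_0$, $w>0$ on $0<r\le2$ and $|z|\le\eta_0/2$ at $r=2$.

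\step{1} Rotation. The pair $(z,\dot z)$ never vanishes and tends to $(-c,0)$ as $r\to0$. Write it as a positive multiple of $(-\cos\theta,\sin\theta)$, where $\theta=\theta_\mu(r)$ is continuous in $(\mu,r)$ and tends to $0$ as $r\to0$. Then
\[
\dot\theta=\sin^2\theta+k\cos^2\theta+(r^2-\beta)\sin\theta\cos\theta .
\]
The zeros of $\Lambda U_\mu$ are the points where $\theta\in\pi\mathbb Z$. We have $\theta>0$ for small $r$, and as long as $w>0$ the multiples of $\pi$ can only be crossed upwards. On $M\mu\le r\le1$ we have $k\ge1$ and $|r^2-\beta|\le1$, so $\dot\theta\ge\frac12$. Hence $\theta_\mu(2)\ge\frac12|\log(M\mu)|-\pi$, which tends to $+\infty$ as $\mu\to0$.

\step{2} The window. For $r\ge2$, consider the condition
\begin{equation}\label{window}
(n+1)\pi-\arctan(3/r^2)<\theta<(n+1)\pi .
\end{equation}
It implies $0<h<3/r^2$, where $h=\dot z/z=-\tan\theta$. If it holds on $[2,r)$, then integration in $\tau$ gives
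\begin{equation}\label{zbound}
|z(r)|\le e^{3/8}|z(2)|<\eta_0,
\end{equation}
so $1\le k\le2$ on $[2,r]$. The Riccati equation $\dot h=(r^2-\beta)h-k-h^2$ then yields
\[
\dot h\le-1\ \text{ if }h=0,\qquad\frac d{d\tau}\Big(h-\frac3{r^2}\Big)\ge1+\frac3{r^2}-\frac9{r^4}>0\ \text{ if }h=\frac3{r^2}.
\]
Thus, when $\theta$ first reaches an edge of the window, it leaves transversally.

Let $I_+$, respectively $I_-$, be the set of $\mu\in(0,\mu_0]$ such that \eqref{window} fails for some $r\ge2$ and, at the first such $r$, it is the upper, respectively the lower, inequality that fails. These sets are disjoint, and they are relatively open by transversality. By step 1, $I_+$ contains all small $\mu$. If $n\pi>\theta_{\mu_0}(2)$, then $\mu_0\in I_-$. By connectedness, some $\mu_n\in(0,\mu_0]$ lies in neither set.

\step{3} Conclusion. Let $\Phi_n=U_{\mu_n}$. Then \eqref{window} and \eqref{zbound} hold for all $r\ge2$. So $\Phi_n$ is positive, hence smooth, and $\theta$ meets $\pi\mathbb Z$ exactly $n$ times. Since $\theta_{\mu_n}(2)>n\pi$ and $\mu\mapsto\theta_\mu(2)$ is continuous on $(0,\mu_0]$, we have $\mu_n\to0$. Finally \eqref{limits} follows from Lemma \ref{lem:inner} and \eqref{zbound}.
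\end{proof}

\subsection{Properties of admissible sequences}

From now on $(\Phi_n)$ is any admissible sequence and $n$ is large. Define
\[
V_n=pr^2\Phi_n^{p-1},\qquad V=pr^2Q^{p-1},\qquad V_*=pc^{p-1}=2-\alpha-\alpha^2 .
\]
By \eqref{limits} and \eqref{Q}, $\Phi_n$ is positive and
\begin{equation}\label{potential}
\sup_{r>0}|V_n(r)-V(r/\mu_n)|\to0,\qquad V(0)=0,\qquad V(+\infty)=V_*\in\Big(\frac54,2\Big).
\end{equation}
Moreover, for each fixed large $n$ there is $\ell>0$ such that
\begin{equation}\label{decay}
\Phi_n=\ell r^{-\alpha}+O(r^{-\alpha-2})\ \text{ as }r\to+\infty,\qquad|\nabla^j\Phi_n|\lesssim\langle y\rangle^{-\alpha-j}\ \text{ for }j=0,1,2 .
\end{equation}
Indeed, $w=r^\alpha\Phi_n$ is bounded, and \eqref{EF} reads $\frac d{d\tau}(r^\beta\rho\,\dot w)=-r^\beta\rho\,g(w)$. So $r^\beta\rho\,\dot w$ has a limit at infinity, which is $0$ because $w$ is bounded. Integrating from infinity gives $\dot w=O(r^{-2})$, and then $\ddot w=O(1)$. The limit $\ell$ of $w$ is close to $c$ by \eqref{limits}.

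\section{Spectral gap in weighted norms}\label{sec:spectrum}

The linearized operator $\cL_n=-\Delta+\Lambda-p\Phi_n^{p-1}$ is a bounded perturbation of the Ornstein--Uhlenbeck operator. It is therefore self adjoint on $L^2_\rho$, with form domain $H^1_\rho$ and compact resolvent. Differentiation of \eqref{profile} gives the symmetry modes
\[
\cL_n\Lambda\Phi_n=-2\Lambda\Phi_n,\qquad\cL_n\nabla\Phi_n=-\nabla\Phi_n,
\]
which lie in $H^1_\rho$ by \eqref{decay}.

\begin{proposition}[Nonpositive spectrum]\label{prop:spectrum}
For large $n$, the nonpositive spectrum of $\cL_n$ consists of $n$ simple eigenvalues less than $-2$ with radial eigenfunctions, the simple eigenvalue $-2$, and the eigenvalue $-1$ with eigenspace $\operatorname{span}(\pa_1\Phi_n,\pa_2\Phi_n,\pa_3\Phi_n)$. All the corresponding eigenfunctions are bounded.
\end{proposition}

\subsection{Decomposition in spherical harmonics}

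On spherical harmonics of degree $m$, the operator $\cL_n$ acts as
\[
\cL_{n,m}\phi=-\frac{(r^2\rho\phi')'}{r^2\rho}+\Big(\alpha+\frac{m(m+1)-V_n}{r^2}\Big)\phi .
\]
By Sturm's oscillation theorem \cite[Chapter 9]{Te}, the eigenvalues of $\cL_{n,m}$ are simple, and the $j$-th eigenfunction has exactly $j-1$ zeros in $(0,+\infty)$. We denote by $\cL_{\infty,m}$ the same differential expression with $V_*$ in place of $V_n$.

Using \eqref{potential}, fix $R$ and $M$ such that, for all large $n$, $V_n<\alpha R^2$ everywhere and $V_n\le2$ on $[M\mu_n,+\infty)$. If $\phi$ is an eigenfunction of $\cL_{n,m}$ with eigenvalue $\kappa\le0$, an integration by parts gives
\[
-r^2\rho\,\phi\phi'(r)=\int_r^{+\infty}\Big[\phi'^2+\Big(\alpha-\kappa+\frac{m(m+1)-V_n}{r^2}\Big)\phi^2\Big]r^2\rho\,dr .
\]
Consequently
\begin{equation}\label{tail}
\phi\phi'<0\ \text{ on }[R,+\infty),\qquad\text{and also on }[M\mu_n,+\infty)\text{ if }m\ge1 .
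\end{equation}
In particular, $\phi$ is bounded.

\subsection{The limit $n\to+\infty$}

We first show that eigenfunctions do not concentrate at the origin when $m\le1$.

\begin{lemma}[Compactness]\label{lem:compact}
Let $m\in\{0,1\}$. Along a sequence $n\to+\infty$, let $\phi_n$ be eigenfunctions of $\cL_{n,m}$ with eigenvalues $\kappa_n\to\kappa$, $\kappa_n\in[-2,0]$, normalized by $\phi_n(R)=1$. Then a subsequence converges in $L^2_\rho$, and locally uniformly on $(0,+\infty)$, to a solution of $\cL_{\infty,m}\phi=\kappa\phi$ which is bounded at infinity.
\end{lemma}

\begin{proof}
By \eqref{tail}, $0<\phi_n\le1$ on $[R,+\infty)$. So $|\phi_n'|\le1$ at some point of $[R,R+1]$. As $V_n\to V_*$ locally uniformly on $(0,+\infty)$, a subsequence converges in $C^1_{\rm loc}(0,+\infty)$ to a solution of the limiting equation. Fix $\gamma\in(\frac12+\alpha,1)$. By dominated convergence, it remains to prove that $h_n=(r\rho)^{1/2}\phi_n$ satisfies
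\begin{equation}\label{noconc}
|h_n|\lesssim r^{-\gamma}\quad\text{on }(0,R],\text{ uniformly in }n .
\end{equation}
We have
\[
\ddot h_n=b_nh_n,\qquad b_n=\Big(m+\frac12\Big)^2-V_n+r^2\Big(\frac{r^2}4-\frac32+\alpha-\kappa_n\Big).
\]
The constant $b_*=(m+\frac12)^2-V_*$ is negative if $m=0$, and equals $(\frac12+\alpha)^2$ if $m=1$. The quantity $Y=(\dot h_n^2+|b_*|h_n^2)^{1/2}$ obeys
\[
|\dot Y|\le\frac{\big|b_n+|b_*|\big|}{2|b_*|^{1/2}}\,Y .
\]
The coefficient on the right is uniformly bounded for $r\le R$. When $b_n$ is replaced by $b_*$, it equals $0$ or $\frac12+\alpha$. By \eqref{potential}, there is therefore $K$ such that, for large $n$, this coefficient is at most $\gamma$ on $[K\mu_n,1/K]$, and $b_n>0$ on $(0,\mu_n/K]$.

The intervals $[\mu_n/K,K\mu_n]$ and $[1/K,R]$ have bounded length in the variable $\tau$. Gronwall's lemma, applied backwards from $r=R$, thus gives \eqref{noconc} on $[\mu_n/K,R]$. On $(0,\mu_n/K]$, the function $h_n^2$ is convex in $\tau$ and tends to $0$ at $-\infty$. It is therefore nondecreasing, and \eqref{noconc} holds there too.
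\end{proof}

\begin{lemma}[Non orthogonality]\label{lem:nonorth}
Let $-2\le\kappa\le0$. Let $\phi$ and $\xi$ be nonzero real solutions of $\cL_{\infty,0}\phi=\kappa\phi$ and $\cL_{\infty,0}\xi=-2\xi$ on $(0,+\infty)$, both bounded at infinity. Then $(\phi,\xi)_\rho\ne0$.
\end{lemma}

\begin{proof}
Let $\omega=(V_*-\frac14)^{1/2}$ and $x=r^2/2$. The substitution $\phi=x^{-1/4+i\omega/2}F(x)$ leads to Kummer's equation
\[
x\,\pa_x^2F+(b-x)\pa_xF-aF=0,\qquad a=a_\kappa=\frac{\alpha-\kappa}2-\frac14+\frac{i\omega}2,\qquad b=1+i\omega .
\]
We use the following facts \cite[\S13.2]{NIST}, valid because $a$ and $b$ are not real. There is an entire solution $\mathsf M(a,b,x)$, equal to $1$ at $x=0$, which grows exponentially as $x\to+\infty$. There is a solution $\mathsf U(a,b,x)\sim x^{-a}$ as $x\to+\infty$, and
\[
\mathsf U(a,b,x)=\frac{\Gamma(1-b)}{\Gamma(a-b+1)}\mathsf M(a,b,x)+\frac{\Gamma(b-1)}{\Gamma(a)}x^{1-b}\,\mathsf M(a-b+1,2-b,x).
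\]
Since $\phi$ is bounded at infinity, $F$ is a multiple of $\mathsf U$. If $\kappa=-2$, then $\phi$ and $\xi$ are proportional and we are done.

Assume $\kappa>-2$. Here $a-b+1=\bar a$ and $2-b=\bar b$, so $\phi$ is a real multiple of
\[
\operatorname{Re}\Big[\frac{\Gamma(-i\omega)}{\Gamma(\bar a)}\,x^{-1/4+i\omega/2}\,\mathsf M(a,b,x)\Big].
\]
Up to a nonzero factor, we thus have, as $r\to0$,
\[
\phi=r^{-1/2}\big[\cos\big(\omega\log r+\vartheta+\arg\Gamma(a_\kappa)\big)+O(r^2)\big],
\]
where $\vartheta$ does not depend on $\kappa$. This expansion may be differentiated, and $\xi$ has the same expansion with $a_{-2}$ in place of $a_\kappa$.

Now integrate the identity $(r^2\rho(\phi\xi'-\phi'\xi))'=(\kappa+2)r^2\rho\,\phi\xi$ over $(0,+\infty)$. There is no contribution from infinity: $r^2\rho\phi'$ and $r^2\rho\xi'$ have limits there, and these vanish since $\phi$ and $\xi$ are bounded. Hence $(\phi,\xi)_\rho$ is a nonzero multiple of $\sin\Theta$, where
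\[
\Theta=\int_0^{1+\kappa/2}\operatorname{Im}\frac{\Gamma'}\Gamma(a_\kappa+t)\,dt\equiv\arg\Gamma(a_{-2})-\arg\Gamma(a_\kappa)\pmod{2\pi}.
\]
We have $\operatorname{Im}\frac{\Gamma'}{\Gamma}(a)=\sum_{j\ge0}\frac{\operatorname{Im}a}{|a+j|^2}$ and $0<1+\kappa/2\le1$. Therefore
\begin{equation}\label{phase}
0<\Theta\le\int_0^{+\infty}\frac{\operatorname{Im}a_\kappa}{|a_\kappa+t|^2}\,dt<\pi ,
\end{equation}
and $\sin\Theta\neq0$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:spectrum}}

Boundedness was observed after \eqref{tail}. It remains to locate the eigenvalues.

\step{1} The case $m\ge2$. The function $\xi=Q_{\mu_n}'$ does not vanish for $r>0$ and solves $\Delta\xi=r^{-2}(2-V(r/\mu_n))\xi$. So, for radial $h\in C_c^\infty(\R^3\setminus\{0\})$,
\[
\int|\nabla h|^2+\frac{2-V(r/\mu_n)}{r^2}h^2=\int\xi^2\Big|\nabla\frac h\xi\Big|^2\ge0 .
\]
By density and Hardy's inequality, the left hand side is nonnegative for all radial $h\in H^1$. Take $h=\rho^{1/2}\phi$. By \eqref{potential}, for large $n$ and all $m\ge2$,
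\begin{align*}
(\cL_{n,m}\phi,\phi)_\rho&=\int|\nabla h|^2+\Big(\frac{r^2}4-\frac32+\alpha+\frac{m(m+1)-V_n}{r^2}\Big)h^2\\
&\ge\int\Big(\frac{r^2}4+\frac3{r^2}-\frac32\Big)h^2\ge\Big(\sqrt3-\frac32\Big)\|\phi\|_{L^2_\rho}^2 .
\end{align*}

\step{2} Position of the symmetry modes. Since $\Lambda\Phi_n$ has $n$ zeros, $-2$ is the $(n+1)$-th eigenvalue of $\cL_{n,0}$. Next, $\Phi_n'$ is an eigenfunction of $\cL_{n,1}$ with eigenvalue $-1$. It has no zero in $[M\mu_n,+\infty)$ by \eqref{tail}. On $(0,M\mu_n]$, \eqref{limits} gives $\Phi_n^{p-1}>\alpha$ for large $n$, so $(r^2\rho\Phi_n')'=r^2\rho(\alpha\Phi_n-\Phi_n^p)<0$ and $\Phi_n'<0$. Hence $-1$ is the first eigenvalue of $\cL_{n,1}$.

\step{3} The cases $m=0,1$. We must show that, for large $n$, $\cL_{n,m}$ has no eigenvalue in $(m-2,0]$. Suppose that it has one for infinitely many $n$, with eigenfunction $\phi_n$. Let $\xi_n$ be the eigenfunction for the eigenvalue $m-2$, so that $(\phi_n,\xi_n)_\rho=0$. Normalize both to be $1$ at $r=R$. Lemma \ref{lem:compact} provides limits $\phi$ and $\xi$ with
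\[
\phi(R)=\xi(R)=1,\qquad(\phi,\xi)_\rho=0 .
\]
If $m=0$, this contradicts Lemma \ref{lem:nonorth}. If $m=1$, then $\phi_n$ and $\xi_n$ are positive on $[M\mu_n,+\infty)$ by \eqref{tail}. So $\phi,\xi\ge0$ on $(0,+\infty)$, which is again a contradiction. \qed

\section{Dynamical control of the flow}\label{sec:flow}

We now fix a large $n$, on which all constants may depend. We write $\Phi=\Phi_n$, $\cL=\cL_n$ and $W=p\Phi^{p-1}$. Let $E$ be the $n$ dimensional span of the eigenfunctions with eigenvalue less than $-2$. Let $P$ be the orthogonal projection of $L^2_\rho$ onto
\[
E_-=\operatorname{span}(\Lambda\Phi,\pa_1\Phi,\pa_2\Phi,\pa_3\Phi)\oplus E .
\]
We use the weak space $X=L^{3/2}_\rho$, so that $L^\infty\subset L^2_\rho\subset X$. By Proposition \ref{prop:spectrum}, $\cL\ge\kappa_+>0$ on $E_-^\perp$, and
\begin{equation}\label{unstable}
\|e^{s\cL}Ph\|_{L^\infty}\lesssim\|h\|_X\quad\text{for }s\ge0 .
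\end{equation}

\subsection{The renormalized flow}

Given $b\in\R$ and $x_*\in\R^3$, set
\begin{equation}\label{variables}
T=\tfrac12e^{2b},\qquad\lambda=\sqrt{2(T-t)}=e^{b-s},\qquad u(t,x)=\lambda^{-\alpha}U\Big(s,\frac{x-x_*}\lambda\Big).
\end{equation}
Then \eqref{heat} on $[0,T)$ becomes $\pa_sU=\Delta U-\Lambda U+f(U)$ for $s\ge0$. The heat flow becomes the semigroup $S(s)=e^{s(\Delta-\Lambda)}$, given by
\begin{equation}\label{S}
S(s)h(y)=e^{-\alpha s}\big(e^{\frac12(1-e^{-2s})\Delta}h\big)(e^{-s}y).
\end{equation}
All equations are understood in Duhamel form. For $v=U-\Phi$ we obtain two equivalent formulations:
\begin{gather}
\pa_sv+\cL v=\NL(v),\qquad\NL(v)=f(\Phi+v)-f(\Phi)-Wv,\label{eqv}\\
v(s)=S(s)v(0)+\int_0^sS(s-s')F(s')\,ds',\qquad F=f(\Phi+v)-f(\Phi).\label{duhamel}
\end{gather}

We list the properties of $S$ that we need. It preserves positivity. Its norm on $L^q$ is at most $e^{(3/q-\alpha)s}$. Its norm on $X$ is at most $1$, since $e^{\alpha s}S(s)$ is a Markov semigroup with invariant measure $\rho\,dy$. Scaling and the smoothing of the heat flow give
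\begin{equation}\label{smoothing}
\|S(s)h\|_{\dot H^\sigma}\lesssim e^{(s_c-\sigma)s}\big(1+s^{-(\sigma-j)/2}\big)\|h\|_{\dot H^j},\qquad0\le j\le\sigma\le2 .
\end{equation}
Finally, \eqref{S} and H\"older's inequality give, with $\theta=e^{-1}$,
\begin{align}
|S(1)h(y)|&\lesssim\int e^{-|x-\theta y|^2/2}|h(x)|\,dx=e^{-\theta^2|y|^2/2}\int e^{\theta x\cdot y}|h(x)|\rho(x)\,dx\notag\\
&\lesssim e^{\theta^2|y|^2}\|h\|_X\le e^{|y|^2/7}\|h\|_X .\label{mehler}
\end{align}

As a first consequence, $E\subset H^2$. Indeed, let $\cL\psi=\kappa\psi$ with $\kappa<-2$. Then $\psi=\int_0^{+\infty}e^{\kappa s}S(s)(W\psi)\,ds$. Since $\psi$ is bounded and $W\lesssim\langle y\rangle^{-2}$, we have $W\psi\in L^2$. As $\kappa+s_c<0$, \eqref{smoothing} with $j=0$ gives $\psi\in H^1$. Then $W\psi\in H^1$, and \eqref{smoothing} with $j=1$ gives $\psi\in H^2$.

\subsection{$L^\infty$ bound for the linear flow}

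Fix $0<\nu<\min(\kappa_+,\alpha/2)$.

\begin{lemma}[Linear decay]\label{lem:linear}
For $h\in L^\infty$, $s\ge0$, and for both $B=X$ and $B=L^\infty$,
\[
\|e^{-s\cL}(1-P)h\|_B\lesssim e^{-\nu s}\|h\|_B .
\]
\end{lemma}

\begin{proof}
Let $\phi(s)=e^{-s\cL}(1-P)h$. Iteration of Duhamel's formula gives $|e^{-s\cL}g|\le e^{s\|W\|_{L^\infty}}S(s)|g|$ for every $g\in L^2_\rho$. This settles the case $s\le2$. For $s\ge2$, we use \eqref{mehler} on the first and last unit time intervals, and the spectral gap in between. Since $e^{|y|^2/7}\in L^2_\rho$, we get
\begin{align*}
e^{-|y|^2/7}|\phi(s,y)|\lesssim\|\phi(s-1)\|_{L^2_\rho}\lesssim e^{-\kappa_+s}\|\phi(1)\|_{L^2_\rho}\lesssim e^{-\kappa_+s}\|h\|_X .
\end{align*}
This proves the claim for $B=X$. Outside a fixed ball we have $W\le\alpha/2$, and inside it we apply the bound just obtained. Hence, for all $s\ge0$,
\[
\|W\phi(s)\|_{L^\infty}\le\frac\alpha2\|\phi(s)\|_{L^\infty}+Ce^{-\kappa_+s}\|h\|_{L^\infty}.
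\]
Insert this into
\[
\|\phi(s)\|_{L^\infty}\le e^{-\alpha s}\|\phi(0)\|_{L^\infty}+\int_0^se^{-\alpha(s-s')}\|W\phi(s')\|_{L^\infty}\,ds' .
\]
Gronwall's lemma gives the claim for $B=L^\infty$.
\end{proof}

\subsection{The manifold and its Lipschitz dependence}

We gather all the parameters in one element
\[
\zeta=b\,\Lambda\Phi+x_*\cdot\nabla\Phi+\psi\in E_-,\qquad\psi\in E,
\]
and write $|\zeta|$ for a fixed norm on $E_-$. Let $\cT_\zeta g(y)=e^{\alpha b}g(x_*+e^by)$. In the variables \eqref{variables}, the datum $u_0=\Phi+h+\psi$ corresponds to $v(0)=\zeta+\cR(\zeta,h)$, where
\begin{equation}\label{R}
\cR(\zeta,h)=\big[\cT_\zeta\Phi-\Phi-b\Lambda\Phi-x_*\cdot\nabla\Phi\big]+\big[\cT_\zeta\psi-\psi\big]+\cT_\zeta h .
\end{equation}

\begin{proposition}[Stable manifold]\label{prop:manifold}
There are $\delta,K>0$ such that the following holds. To every $h$ with
\begin{equation}\label{hsmall}
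\|h\|_{L^\infty}+\|h\|_{H^1_\rho}\le\delta^2
\end{equation}
there corresponds $\zeta=\zeta(h)\in E_-$ for which the solution of \eqref{eqv} with $v(0)=\zeta+\cR(\zeta,h)$ is global and satisfies
\begin{equation}\label{vdecay}
\|v(s)\|_{L^\infty}\le K\delta e^{-\nu s}.
\end{equation}
Moreover $\zeta(0)=0$ and $|\zeta(h_1)-\zeta(h_2)|\lesssim\|h_1-h_2\|_{L^2_\rho}$.
\end{proposition}

\begin{proof}
The implicit constants in this proof do not depend on $\delta$ and $K$.

\step{1} The initial datum. We claim that, for small $\delta$, for $|\zeta|,|\zeta_i|\le\delta$, and for $h,h_i$ as in \eqref{hsmall},
\begin{gather}
\|\cR(\zeta,h)\|_{L^\infty}\lesssim\delta,\qquad\|\cR(\zeta,h)\|_X\lesssim\delta^2,\label{R1}\\
\|\cR(\zeta_1,h_1)-\cR(\zeta_2,h_2)\|_X\lesssim\delta|\zeta_1-\zeta_2|+\|h_1-h_2\|_{L^2_\rho}.\label{R2}
\end{gather}
H\"older's inequality with exponents $\frac43$ and $4$ gives
\[
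\|\langle y\rangle\cT_\zeta g\|_X\lesssim\|g\|_{L^2_\rho}\Big(\int\langle y\rangle^6\rho(y)^4\rho(x_*+e^by)^{-3}\,dy\Big)^{1/6}\lesssim\|g\|_{L^2_\rho}.
\]
We have $\pa_b\cT_\zeta g=\alpha\cT_\zeta g+e^by\cdot\cT_\zeta\nabla g$ and $\nabla_{x_*}\cT_\zeta g=\cT_\zeta\nabla g$. So $\zeta\mapsto\cT_\zeta g\in X$ is Lipschitz, with constant $\lesssim\|g\|_{H^1_\rho}$. It follows that the last two terms of \eqref{R} are Lipschitz functions of $\zeta$ with values in $X$, with constant $O(\delta)$. They are also $O(\delta)$ in $L^\infty$. By \eqref{decay} and Taylor's formula, the first term of \eqref{R} is $O(\delta^2)$ and its $\zeta$ derivative is $O(\delta)$, uniformly in $y$. Since $\cR(0,h)=h$, the claim follows.

\step{2} The contraction. Let $\cB$ be the set of pairs $(v,\zeta)$ such that $v\in C([0,+\infty);X)$ satisfies \eqref{vdecay} and $|\zeta|\le\delta$. It is complete for the distance induced by the norm
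\[
\sup_{s\ge0}e^{\nu s}\|v(s)\|_X+|\zeta|,
\]
because closed balls of $L^\infty$ are closed in $X$. Define a map $(v,\zeta)\mapsto(\tilde v,\tilde\zeta)$ by
\begin{align*}
\tilde v(s)&=e^{-s\cL}(1-P)\cR(\zeta,h)+\int_0^se^{-(s-s')\cL}(1-P)\NL(v)\,ds'-\int_s^{+\infty}e^{(s'-s)\cL}P\,\NL(v)\,ds',\\
\tilde\zeta&=-P\cR(\zeta,h)-\int_0^{+\infty}e^{s'\cL}P\,\NL(v)\,ds' .
\end{align*}
If $K\delta\le1$, we have on $\cB$ the pointwise bounds
\[
|\NL(v)|\lesssim K^2\delta^2e^{-2\nu s},\qquad|\NL(v_1)-\NL(v_2)|\lesssim K\delta e^{-\nu s}|v_1-v_2| .
\]
Lemma \ref{lem:linear} with $B=L^\infty$, together with \eqref{unstable} and \eqref{R1}, gives
\[
\|\tilde v(s)\|_{L^\infty}\le C(\delta+K^2\delta^2)e^{-\nu s},\qquad|\tilde\zeta|\le C(1+K^2)\delta^2 .
\]
So $\cB$ is mapped into itself if $K=2C$ and $\delta$ is small. Lemma \ref{lem:linear} with $B=X$, together with \eqref{unstable} and \eqref{R2}, shows that the map has Lipschitz constant $O((1+K)\delta)$ on $\cB$, and that it is Lipschitz in $h$ for the $L^2_\rho$ norm. For small $\delta$, it therefore has a unique fixed point. This fixed point is a Lipschitz function of $h$ for the $L^2_\rho$ norm, and it is $(0,0)$ when $h=0$.

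At the fixed point, the second equation gives $v(0)=(1-P)\cR+(\zeta+P\cR)=\zeta+\cR$. The first one then reads
\[
v(s)=e^{-s\cL}v(0)+\int_0^se^{-(s-s')\cL}\NL(v)\,ds',
\]
which is \eqref{eqv}.
\end{proof}

\begin{remark}
Conversely, suppose that $(v,\zeta)\in\cB$ and that $v$ solves \eqref{eqv} with $v(0)=\zeta+\cR(\zeta,h)$. Integrating the equation of $Pv$ from $s=+\infty$ shows that $(v,\zeta)$ is the fixed point. So, in this regime, the $n$ components of $\psi$ are determined by $h$.
\end{remark}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $h=(\chi_A-1)\Phi+\e$. Since $s_c<\frac32<2$, we have $\|\e\|_{L^\infty}\lesssim\|\e\|_*$. Also, $(\chi_A-1)\Phi$ is $O(A^{-\alpha})$ in $L^\infty$ and $O(1/A)$ in $H^1_\rho$. So \eqref{hsmall} holds if $\eta$ is small and $A_0$ is large. Let $\psi(\e)$ be the component of $\zeta(h)$ in $E$. Then \eqref{lip} follows from Proposition \ref{prop:manifold}.

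The datum $u_0=\Phi+h+\psi(\e)$ is the one in \eqref{data}. It belongs to $\dot H^1\cap\dot H^2\subset L^6\cap L^\infty$, so its energy is finite. By \eqref{variables} and \eqref{vdecay}, the solution exists on $[0,T)$, blows up at $T$, and has the announced form. It remains to prove \eqref{above}--\eqref{critical}. Recall that $U=\Phi+v$ and that $U(0)=\cT_\zeta u_0\in\dot H^1\cap\dot H^2$.

\step{1} Two preliminary bounds. Let $q=2(p-1)>6$. Then $\Phi$ and $v(0)$ belong to $L^q$, because $\alpha q=4>3$, and $S(s)$ is a contraction on $L^q$. We have
\[
|F|\lesssim(\Phi^{p-1}+|v|^{p-1})|v| .
\]
In particular $|F|\lesssim|v|$, so iteration of \eqref{duhamel} gives $|v(s)|\le e^{Cs}S(s)|v(0)|$. Thus $\|v(s)\|_{L^q}$ is locally bounded. By \eqref{vdecay}, $\|F\|_{L^q}\lesssim e^{-\nu s}(1+\|v\|_{L^q})$, and Gronwall's lemma applied to \eqref{duhamel} shows that $v$ is bounded in $L^q$ for all $s\ge0$. Hence $\Phi^{p-1}+|v|^{p-1}$ is bounded in $L^2$, and
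\begin{equation}\label{L2}
\|F(s)\|_{L^2}\lesssim e^{-\nu s},\qquad\|f(U(s))\|_{L^2}\lesssim1 .
\end{equation}

Next, \eqref{decay} gives $\Phi-\ell|y|^{-\alpha}\in L^2$ and $\Delta\Phi\in L^2$. The unitary Fourier transform of $|y|^{-\alpha}$ is a positive multiple of $|\xi|^{\alpha-3}$. Treating $|\xi|\le1$ and $|\xi|>1$ separately, we obtain a constant $\ell'>0$ such that
\begin{equation}\label{fourier}
\Phi-\ell'\Psi\in H^2,\qquad\text{where }\widehat\Psi(\xi)=|\xi|^{\alpha-3}\mathbf 1_{|\xi|\le1}.
\end{equation}
In particular, $\Phi$ and $v(0)$ belong to $\dot H^\sigma$ for $s_c<\sigma\le2$.

\step{2} Above scaling. Let $s_c<\sigma<2$. By \eqref{duhamel}, \eqref{smoothing} and \eqref{L2},
\[
\|v(s)\|_{\dot H^\sigma}\lesssim e^{(s_c-\sigma)s}\|v(0)\|_{\dot H^\sigma}+\int_0^se^{(s_c-\sigma)(s-s')}\big(1+(s-s')^{-\sigma/2}\big)e^{-\nu s'}ds',
\]
which decays exponentially. For $\sigma=2$, write $\nabla F=f'(U)\nabla v+(f'(U)-f'(\Phi))\nabla\Phi$. Since $v$ is bounded in $L^q\cap L^\infty$ and $6(p-2)\ge q$, we have
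\[
\|f'(U)\|_{L^6}\lesssim1,\qquad\|f'(U)-f'(\Phi)\|_{L^6}\lesssim\|v\|_{L^\infty}.
\]
Moreover $\nabla\Phi\in L^3$ and $\|\nabla v\|_{L^3}\lesssim\|v\|_{\dot H^{3/2}}$. So $\|\nabla F\|_{L^2}$ decays exponentially, by the case $\sigma=\frac32$. We repeat the above estimate, now using \eqref{smoothing} with $j=1$ and $\sigma=2$. This proves \eqref{above}.

\step{3} Below scaling. In the original variables, \eqref{L2} gives $\|f(u(t))\|_{L^2}\lesssim(T-t)^{s_c/2-1}$. For $1\le\sigma<s_c$, Duhamel's formula for \eqref{heat} and the inequality $T-t'\ge t-t'$ yield
\[
\|u(t)\|_{\dot H^\sigma}\lesssim\|u_0\|_{\dot H^\sigma}+\int_0^t(t-t')^{\frac{s_c-\sigma}2-1}dt'\lesssim\|u_0\|_{\dot H^\sigma}+T^{\frac{s_c-\sigma}2}.
\]
This is \eqref{below}.

\step{4} The critical norm. By \eqref{duhamel},
\[
U(s)=(1-S(s))\Phi+S(s)U(0)+\int_0^sS(s-s')F(s')\,ds' .
\]
The last two terms are bounded in $\dot H^{s_c}$ by \eqref{smoothing} and \eqref{L2}. So is $(1-S(s))(\Phi-\ell'\Psi)$, by \eqref{fourier}. By \eqref{S}, the Fourier transform of $S(s)\Psi$ is
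\[
|\xi|^{\alpha-3}e^{-(e^{2s}-1)|\xi|^2/2}\,\mathbf 1_{|\xi|\le e^{-s}} .
\]
Since $2s_c+2(\alpha-3)=-3$, we find
\[
\|(1-S(s))\Psi\|_{\dot H^{s_c}}^2=4\pi\int_{e^{-s}}^1\frac{dk}k+4\pi\int_0^{e^{-s}}\big(1-e^{-(e^{2s}-1)k^2/2}\big)^2\,\frac{dk}k=4\pi s+O(1).
\]
Hence $\|u(t)\|_{\dot H^{s_c}}=\|U(s)\|_{\dot H^{s_c}}=\ell'\sqrt{4\pi s}+O(1)$. As $s=\frac12|\log(T-t)|+O(1)$, this is \eqref{critical} with $c_n=\sqrt{2\pi}\,\ell'$.
\end{proof}

\end{document}
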